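\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\1}{\mathbf 1}
\newcommand{\rk}{\mathrm{rk}}

\title{Markov structure of the vertical edge profile of labelled trees with arbitrary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertical edge profile of a labelled tree counts its edges according to the labels of their endpoints. For labelled Bienaym\'e--Galton--Watson trees with increments in $\{-1,0,1\}$, this profile is a Markov chain in the label variable, whose kernel was computed by Dan and Metz-Donnadieu. We remove the restriction on the increments. First, for arbitrary integer increments, we show that the profile and an explicit matrix computed from its past together form a Markov chain, and we give the kernel. Second, we determine when the matrix can be dropped. If the tree can branch and the increments are coprime and take both signs, the profile is Markov in the upward direction exactly when the largest increment is $1$. Otherwise it is not Markov of any finite order. Finally, when the extreme increments are $-L$ and $R$, the dependence between past and future has rank at most $\binom{L+R-1}{L}$. For i.i.d.\ displacements this is the exact rank, however many intermediate levels are observed.
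\end{abstract}

\section{Introduction}

This paper is concerned with the way the edges of a random labelled tree are distributed among the labels. The \emph{vertical edge profile} records, for each pair of integers $(i,j)$, the number $e_{i,j}$ of vertices of label $j$ whose parent has label $i$. Its enumerative aspects were studied in \cite{BM,BC}. It is also a discrete counterpart of the local times of Brownian motion indexed by the Brownian tree, whose Markov property in the space variable is the subject of \cite{CM,LG}.

\medskip

Our trees are critical or subcritical branching random walks on $\Z$, in which the displacements of siblings may be dependent. For increments in $\{-1,0,1\}$, Metz-Donnadieu \cite{MD} proved that the numbers of edges crossing successive levels form a Markov chain. Dan and Metz-Donnadieu \cite[Theorem 2.3]{DM} then showed that $(e_{k-1,k},e_{k-1,k-1},e_{k,k-1})_{k\ge1}$ jumps from $(p,q,r)$ to $(a,b,c)$ with probability
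\begin{equation}\label{old}
\frac{p}{p+b+c}\,f^{\eta_*}_{p+b+c}(r,b,a)\,\frac{f^{\nu_+}_a(c)}{f^{\nu_+}_p(r)}.
\end{equation}
Here $f^\nu_n$ is the $n$-th convolution power of $\nu$, the law $\eta_*$ describes the children of one vertex, and $\nu_+$ is the law of the number of first hitting points of $-1$. Both works use the fact that a level can be crossed in only one way in each direction.

\medskip

Our first goal is to extend \eqref{old} to all integer increments, bounded or not. Let $\Y_k^+$ record the edges that cross level $k-\frac12$, together with $e_{k-1,k-1}$. We define a matrix $A_k$ from the profile below $k$, prove that $(\Y_k^+,A_k)_{k\ge1}$ is a time-homogeneous Markov chain, and express its kernel through convolution powers (Theorem \ref{kernel}). When no increment exceeds $1$ the matrix cancels, and a formula of the form \eqref{old} holds with arbitrary negative increments (Corollary \ref{skip}).

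\medskip

Our second goal is to find how much of the past has to be remembered. Suppose that the tree can branch and that the increments are coprime, with infimum $-L<0$ and supremum $R>0$.
\begin{itemize}
\item Theorem \ref{class}: if $R\ge2$, then $\Y^+$ is not a Markov chain of any finite order, whatever the offspring and displacement laws. The setting of \cite{DM,MD} is therefore the only one in which the profile is Markov in both directions.
\item Theorem \ref{rank}: for finite $L$ and $R$, the joint law of past and future given $m$ consecutive values of $\Y^+$ has rank at most $\binom{L+R-1}{L}$. For non-degenerate models, including those with i.i.d.\ displacements, this bound is attained for every $m$.
\item Proposition \ref{hidden}: the Markov property can also be restored by an auxiliary random variable with at most $R^L$ values.
\end{itemize}

The law of the \emph{whole} profile is essentially known for all increments. It is given by a determinantal formula of Chaumont and Liu \cite{CL}, whose enumerative versions can be found in \cite{BM} and the references there. That formula is our starting point. Bousquet-M\'elou and Chapuy \cite{BC} obtained product formulas when $R=1$ and either $L=1$ or no label is negative, and these foreshadow Corollary \ref{skip}. For a single trajectory instead of a tree, Eisenbaum and Kaspi \cite{EK} proved that a Markov process on an interval can have Markovian local times only if its paths are continuous, and Hong and Wang \cite{HW} found multitype branching processes inside walks with bounded jumps. Theorem \ref{class} is in the spirit of \cite{EK}, with a different proof and a one-sided answer.

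\section{Main results}

\subsection{Models of random trees}

Let $\xi$ be a law on $\Z_{\ge0}$ with mean at most $1$ and $\xi(1)<1$, so that $\xi(0)>0$. For $d\ge1$, let $\eta^{(d)}$ be any law on $\Z^d$. Under $\Pi_j$, the tree $T$ is a Bienaym\'e--Galton--Watson tree with offspring law $\xi$ and root label $j$. Independently for each vertex with $d$ children, the vector of label increments towards these children has law $\eta^{(d)}$.

Let $\eta_*$ be the law under $\Pi_0$ of the vector $(y_s)_{s\in\Z}$, where $y_s$ is the number of children of the root with label $s$. Put
\[
\cS=\{s:\eta_*(y_s>0)>0\},\qquad R=\sup(\cS\cup\{0\}),\qquad L=-\inf(\cS\cup\{0\}).
\]
Both $L$ and $R$ may be infinite. We write $f_n^\nu$ for the $n$-th convolution power of a law $\nu$, with $f_0^\nu=\delta_0$.

An \emph{array} is a finitely supported family $x=(x_{i,j})_{i,j\in\Z}$ of non-negative integers with $x_{i,j}=0$ unless $j-i\in\cS$. The vertical edge profile $e$ of $T$ is an array. We set
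\[
n_j=\1_{j=0}+\sum_i x_{i,j},\qquad x_i=(x_{i,i+s})_{s\in\Z},\qquad M_{i,j}=\frac{x_{i,j}}{n_i},
\]
where row $i$ of $M$ is zero if $n_i=0$. If a matrix $K$ has finitely many non-zero rows, $\det(I-K)$ means the principal minor of $I-K$ on any finite set containing these rows.

\subsection{Markov properties for the vertical edge profile}

We work under $\Pi_0$. The \emph{past} and the \emph{future} at level $k\ge1$ are
\[
e^{<k}=(e_{i,j})_{\min(i,j)<k}\qquad\text{and}\qquad e^{\ge k}=(e_{i,j})_{\max(i,j)\ge k}.
\]
A \emph{crossing array} is an array supported on the pairs with $\min(i,j)<0\le\max(i,j)$. The common part of the past and the future is the crossing array $C_k$ with entries $e_{k+i,k+j}$ on these pairs. We put
\[
\Y_k^+=(C_k,e_{k-1,k-1}),
\]
and we define $\Y_k^-$ in the same way after changing the sign of all labels. For $\cS\subset\{-1,0,1\}$ these are the processes of \cite{DM}.

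Split the matrix $M$ into blocks $M_{--},M_{-+},M_{+-},M_{++}$, where $-$ stands for the labels $<k$ and $+$ for the labels $\ge k$. The first two blocks depend only on the past. For the profile of a tree, $I-M_{--}$ is invertible (Lemma \ref{cut}).

\begin{definition}
The \emph{memory matrix} at level $k$ is the $L\times R$ matrix
\[
A_k(i,j)=\big[(I-M_{--})^{-1}M_{-+}\big]_{k+i,k+j},\qquad -L\le i<0\le j<R,
\]
where $M$ is the matrix associated with $e$.
\end{definition}

In a branching process with mean matrix $M$ started at $k+i$ and stopped on reaching $[k,\infty)$, the mean number of individuals stopped at $k+j$ is $A_k(i,j)$.

\subsubsection{Kernel formulas}

For a crossing array $c$, let $c[j]=\sum_i c_{i,j}$ be the number of its edges that end at $j$. Let $c^\downarrow$ be the array of its downward edges. For $j\in\Z$, sample a tree under $\Pi_j$ and stop each ancestral line just after its first crossing of $-\frac12$. The crossing edges that remain form a crossing array, whose law we call $\nu_j$. For an $L\times R$ matrix $A$, define the finite sum
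\begin{equation}\label{h}
h(c,A)=\sum_{w}\det\big(I-B(w)A\big)\prod_{j\ge0}f^{\nu_j}_{c[j]}(w_j),\qquad B(w)_{j,i}=\frac{w_j[i]}{c[j]}.
\end{equation}
Here $w=(w_j)_{j\ge0}$ ranges over families of crossing arrays with sum $c^\downarrow$. When $c[j]=0$, both $w_j$ and row $j$ of the $R\times L$ matrix $B(w)$ are taken to be zero.

Say that a crossing array $c'$ \emph{follows} $c$ if $c'_{i-1,j-1}=c_{i,j}$ whenever $ij<0$. Clearly $C_{k+1}$ follows $C_k$. Given such a pair, a matrix $A$ and an integer $q'\ge0$, put
\[
n=c[0]+q'+c'[-1],\qquad
y_s=\begin{cases}c_{0,s}&s<0,\\ q'&s=0,\\ c'_{-1,s-1}&s>0,\end{cases}
\qquad \pi=1-\bar y_0-\sum_{i<0}\bar y_iA_{i,0},
\]
where $\bar y=y/n$, or $\bar y=0$ if $n=0$. Entries of $A$ outside its index range are read as $0$. If $\pi\neq0$, define an $L\times R$ matrix $A'$ by
\begin{equation}\label{update}
A'_{-1,j-1}=\frac1\pi\Big(\bar y_j+\sum_{i<0}\bar y_iA_{i,j}\Big),\qquad
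A'_{i-1,j-1}=A_{i,j}+A_{i,0}A'_{-1,j-1}\qquad(i<0<j).
\end{equation}

\begin{theorem}[Kernel formula]\label{kernel}
For all $\xi$ and $\eta$ as above, $(\Y_k^+,A_k)_{k\ge1}$ is a time-homogeneous Markov chain in the filtration $(\sigma(e^{<k}))_{k\ge1}$. If $(c,q,A)$ is a value of $(\Y^+_k,A_k)$ of positive probability, then $h(c,A)>0$. On the event that this value is taken, for every $c'$ following $c$ and every $q'\ge0$,
\begin{equation}\label{new}
\Pi_0\big(\Y^+_{k+1}=(c',q')\mid e^{<k}\big)=\pi\,f_n^{\eta_*}(y)\,\frac{h(c',A')}{h(c,A)},
\end{equation}
and $A_{k+1}=A'$ when this transition occurs. The right-hand side is read as $0$ if $\pi=0$.
\end{theorem}

\begin{corollary}\label{skip}
Suppose $R=1$, with $L\le\infty$ arbitrary. Then $\Y^+$ is a time-homogeneous Markov chain. Write $p=c_{-1,0}$ and $p'=c'_{-1,0}$. From a state $(c,q)$ of positive probability with $p\ge1$, the chain jumps to $(c',q')$, where $c'$ follows $c$, with probability
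\[
\frac pn\,f_n^{\eta_*}(y)\,\frac{f^{\nu_0}_{p'}({c'}^{\downarrow})}{f^{\nu_0}_{p}(c^\downarrow)}.
\]
If $p=0$, it jumps to $(0,0)$.
\end{corollary}

\begin{remark}
For $L=R=1$ this is \eqref{old}. The simplest case in which the matrix matters is $L=1$, $R=2$. Then $c^\downarrow$ is one integer $r$, the matrix $A$ is a pair $(a_0,a_1)$, and for $p_0=c[0]>0$ and $p_1=c[1]>0$,
\[
h(c,A)=\sum_{w=0}^r\Big(1-\frac{a_0w}{p_0}-\frac{a_1(r-w)}{p_1}\Big)f^{\nu_0}_{p_0}(w)\,f^{\nu_1}_{p_1}(r-w).
\]
Matrix recursions similar to \eqref{update} are classical for random walks on a strip \cite{BG}.
\end{remark}

\subsection{Initial laws}

For $k=1$, the first formula below determines the initial law of the chain. The second extends the formula for the law of $(e_{0,1},e_{1,0})$ in \cite[Theorem 2.5]{DM}.

\begin{proposition}\label{past}
Let $k\ge1$.
\begin{enumerate}
\item Let $x$ be an array supported on $\{\min(i,j)<k\}$, with crossing array $c$ and memory matrix $A$ at level $k$. Then
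\begin{equation}\label{pastlaw}
\Pi_0(e^{<k}=x)=\det(I-M_{--})\,h(c,A)\prod_{i<k}f^{\eta_*}_{n_i}(x_i),
\end{equation}
where the right-hand side is read as $0$ if the determinant vanishes.
\item Let $c$ be a crossing array and $N_j=\1_{j=-k}+c[j]$. With $i,j$ restricted to $\{l:N_l>0\}$,
\[
\Pi_0(C_k=c)=\sum_{(w_i):\ \sum_i w_i=c}\det\Big(\1_{i=j}-\frac{w_i[j]}{N_i}\Big)_{i,j}\ \prod_i f^{\nu_i}_{N_i}(w_i).
\]
\end{enumerate}
\end{proposition}

\subsection{The memory of the vertical edge profile}

Our converse results use the assumption
\begin{equation}\label{H}
\xi(0)+\xi(1)<1\qquad\text{and}\qquad\gcd\cS=1.\tag{H}
\end{equation}
The first condition says that $T$ is not almost surely a path, and it always holds when $\xi$ is critical. Unless all labels are $0$, the second is obtained by dividing the labels by $\gcd\cS$.

\begin{theorem}\label{class}
Under \eqref{H}, the following are equivalent:
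\begin{enumerate}
\item $\Y^+$ is a Markov chain;
\item $\Y^+$ is a Markov chain of some finite order, not necessarily time-homogeneous;
\item $R\le1$ or $L=0$.
\end{enumerate}
In particular, if $\cS$ has elements of both signs, then $\Y^+$ and $\Y^-$ are both Markov chains if and only if $\cS\subset\{-1,0,1\}$.
\end{theorem}

To measure the failure of the Markov property we use a rank, as is customary for functions of Markov chains \cite{G}. For $m\ge1$, $k\ge2$ and a sequence $w$ of $m$ states, consider the matrix with countably many rows and columns
\[
H_{k,w}(a,b)=\Pi_0\big((\Y_l^+)_{1\le l<k}=a,\ (\Y_l^+)_{k\le l<k+m}=w,\ (\Y_l^+)_{l\ge k+m}=b\big).
\]
Let $\rk_m$ be the supremum of the ranks of these matrices over $k$ and $w$. Then $\Y^+$ is Markov of order $m$ if and only if $\rk_m=1$.

\begin{theorem}\label{rank}
Suppose $1\le L,R<\infty$. For every $m\ge1$,
\[
\rk_m\le\binom{L+R-1}{L}.
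\]
If \eqref{H} holds and the support of $\eta_*$ spans $\mathbb R^{\cS}$, then equality holds for every $m\ge1$.
\end{theorem}

The spanning condition holds for i.i.d.\ displacements, since all children of a vertex can then receive the same increment. For example, with uniform increments in $\{-d,\dots,d\}$ the rank is $\binom{2d-1}{d}=1,3,10,35,\dots$

\begin{proposition}\label{hidden}
Suppose $1\le L,R<\infty$. On an extension of the probability space there are variables $U_k$ such that $(\Y_k^+,U_k)_{k\ge1}$ is a time-homogeneous Markov chain and, given $\Y_k^+$, the variable $U_k$ takes at most $R^L$ values.
\end{proposition}

\begin{remark}
Conditioning on $U_k$ shows that any such extension needs at least $\rk_1$ values. In the equality case of Theorem \ref{rank}, Proposition \ref{hidden} is thus optimal when $L=1$ or $R=1$. We do not determine the optimal number in the other cases.
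\end{remark}

\section{Preliminaries}

\subsection{A combinatorial lemma}

The next lemma is a version of \cite[Theorem 1.2]{CL}. That theorem is stated for irreducible processes with finitely many types, so we include a short proof of the form we need.

Consider a countable set of types and a countable set of marks, each mark being assigned a type. An individual of type $i$ draws a finitely supported vector $y$ of non-negative integers indexed by the marks, with law $\lambda_i$. It then has $y[j]$ children of type $j$, where $y[j]$ is the sum of the entries of $y$ over the marks of type $j$. Start from finitely many ancestors, $r_i$ of them of type $i$. Let $X_i$ be the sum of the vectors drawn by all individuals of type $i$.

\begin{lemma}\label{det}
Let $x=(x_i)$ be a family of such vectors, almost all zero. Put $n_j=r_j+\sum_ix_i[j]$ and $M_{i,j}=x_i[j]/n_i$, with a zero row if $n_i=0$. Then
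\[
\mathbb P(X=x)=\det(I-M)\prod_i f^{\lambda_i}_{n_i}(x_i).
\]
\end{lemma}

\begin{proof}
We use induction on $\sum_i n_i$. If the product vanishes, then some $x_i$ is not a sum of $n_i$ vectors in the support of $\lambda_i$, and both sides are zero. Assume that it is positive. If $r=0$, the left-hand side is $\1_{x=0}$. So is the right-hand side, because for $x\ne0$ the row vector $n$ is non-zero and $nM=n$.

Otherwise, choose $a$ with $r_a\ge1$ and condition on the vector $y$ drawn by one ancestor of type $a$. Replacing this ancestor by its children changes $x_a$ into $x_a-y$ and $n_a$ into $n_a-1$, and leaves the other $x_i$ and $n_i$ unchanged. The new matrix $M^y$ differs from $M$ only in row $a$. By induction,
\[
\mathbb P(X=x)=\Big(\prod_i f^{\lambda_i}_{n_i}(x_i)\Big)\sum_y\frac{\lambda_a(y)f^{\lambda_a}_{n_a-1}(x_a-y)}{f^{\lambda_a}_{n_a}(x_a)}\det(I-M^y).
\]
The weights in the sum form the law of one of $n_a$ i.i.d.\ vectors given that their sum is $x_a$. This law has mean $x_a/n_a$. If $n_a\ge2$, row $a$ of $M^y$ is $(x_a-y)[\cdot]/(n_a-1)$, whose mean is row $a$ of $M$. We conclude by linearity of the determinant in this row. If $n_a=1$, column $a$ vanishes in $M$ and in $M^y$, so $\det(I-M^y)=\det(I-M)$.
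\end{proof}

Taking the labels as types and marks, we get for every array $x$
\begin{equation}\label{full}
\Pi_0(e=x)=\det(I-M)\prod_{i\in\Z}f^{\eta_*}_{n_i}(x_i).
\end{equation}

\subsection{Cutting the profile at a level}

\begin{lemma}\label{cut}
Let $k\ge1$.
\begin{enumerate}
\item For the profile of a finite tree with root label $0$, all principal minors of $I-M$ are positive.
\item Let $x^-$ be a past and $x^+$ a future at level $k$, each of positive probability, with the same crossing array $c$. Then
\begin{equation}\label{factor}
\Pi_0(e^{<k}=x^-,\ e^{\ge k}=x^+)=W^-(x^-)\,W^+(x^+)\det(I-BA)
\end{equation}
for some functions $W^\pm$. Here $A$ is the memory matrix of $x^-$, and $B$ is an $R\times L$ matrix depending only on $x^+$ such that
\begin{equation}\label{flow}
\sum_{j\ge0}c[j]B_{j,i}=c[i]\qquad(-L\le i<0).
\end{equation}
\item If $\Pi_0(C_k=c)>0$ and $c[j]=0$ for all $j\ge1$, then $e^{<k}$ and $e^{\ge k}$ are independent given $C_k=c$.
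\end{enumerate}
\end{lemma}

\begin{proof}
1. On the set of labels present in the tree, the transpose of $M$ is similar to $Q(j,i)=x_{i,j}/n_j$. This matrix is substochastic, its row $0$ has sum less than $1$, and $0$ can be reached from every label by following an ancestral line. Thus $M$ has spectral radius less than $1$. As $M$ is non-negative, the same holds for its principal submatrices.

2. The blocks $M_{++}$ and $M_{+-}$ depend only on $x^+$. By point 1, we may write
\[
\det(I-M)=\det(I-M_{--})\det(I-M_{++})\det\big(I-(I-M_{++})^{-1}M_{+-}(I-M_{--})^{-1}M_{-+}\big).
\]
The non-zero columns of $M_{+-}$ have index at least $k-L$, and those of $M_{-+}$ have index less than $k+R$. The last determinant is therefore $\det(I-BA)$, with $B_{j,i}=[(I-M_{++})^{-1}M_{+-}]_{k+j,k+i}$. Now \eqref{factor} follows from \eqref{full}. For the row vector $n_+=(n_j)_{j\ge k}$, we have $n_+(I-M_{++})=(c[j])_{j\ge0}$ and $n_+M_{+-}=(c[i])_{i<0}$ after shifting indices. This gives \eqref{flow}.

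3. If $c[0]=0$, then $A=0$. Otherwise only column $0$ of $A$ is non-zero, and \eqref{flow} gives $\det(I-BA)=1-\sum_{i<0}c[i]A_{i,0}/c[0]$. In both cases \eqref{factor} is a function of $x^-$ times a function of $x^+$.
\end{proof}

\section{Explicit formulas}

\subsection{The law of the past (Proposition \ref{past})}

\begin{proof}[Proof of Proposition \ref{past}]
Contract each maximal connected set of vertices with labels $\ge k$ to a single individual, whose type is the label of its root. These sets play the role of the positive tree excursions of \cite{MD}. The other vertices keep their label as type. Marks are pairs of labels $(i,j)$, the type of $(i,j)$ being $j$. By the branching property we obtain a process as in Lemma \ref{det}, in which type $k+j$ reproduces according to $\nu_j$ shifted by $k$, for $j\ge0$.

On the event $\{e^{<k}=x\}$ there are $c[j]$ individuals of type $k+j$. Their total offspring arrays $w_j$, shifted back by $k$, are constrained only by $\sum_jw_j=c^\downarrow$. Hence
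\[
\Pi_0(e^{<k}=x)=\prod_{i<k}f^{\eta_*}_{n_i}(x_i)\sum_w\det\begin{pmatrix}I-M_{--}&-M_{-+}\\-B(w)&I\end{pmatrix}\prod_{j\ge0}f^{\nu_j}_{c[j]}(w_j),
\]
where $B(w)$ is padded with zeros. If $I-M_{--}$ is invertible, the determinant is $\det(I-M_{--})\det(I-B(w)A)$, which gives \eqref{pastlaw}. If it is not, no tree has past $x$, by Lemma \ref{cut}.

For the second formula, also contract the maximal connected sets of vertices with labels $<k$. On $\{C_k=c\}$ there are then $N_j$ individuals of type $k+j$, for every $j\in\Z$, and Lemma \ref{det} applies in the same way.
\end{proof}

\subsection{Proof of the kernel formulas (Theorem \ref{kernel} and Corollary \ref{skip})}

\begin{proof}[Proof of Theorem \ref{kernel}]
Fix a past $x$ at level $k$ of positive probability, with state $(c,q,A)$. By \eqref{pastlaw} and Lemma \ref{cut}, $h(c,A)>0$. To extend $x$ to a past at level $k+1$ is to choose the entries with $\min(i,j)=k$. This amounts to choosing $(c',q')$ with $c'$ following $c$. For this extension, $n_k=n$, $x_k=y$ and $M_{k,k+s}=\bar y_s$.

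The Schur complement of $I-M_{--}$ in $(I-M)_{i,j\le k}$ is $\pi$, so
\[
\det(I-M)_{i,j\le k}=\pi\det(I-M_{--}).
\]
If $\pi=0$, the extension has probability zero. Suppose $\pi\ne0$ and let $j\ge1$. Column $j-1$ of the new memory matrix is read from the unique solution $\psi$ of $\psi=M\psi$ on $(-\infty,k]$ that equals $\delta_{k+j}$ on $(k,\infty)$. The equations below $k$ give
\[
\psi(k+i)=A_{i,j}+A_{i,0}\,\psi(k)\qquad(-L\le i<0).
\]
The equation at $k$ then becomes $\pi\psi(k)=\bar y_j+\sum_{i<0}\bar y_iA_{i,j}$. This proves \eqref{update}. Dividing \eqref{pastlaw} at level $k+1$ by \eqref{pastlaw} at level $k$ gives \eqref{new}. Both formulas depend on $k$ and $x$ only through $(c,A)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{skip}]
If $p=0$, no vertex has label $\ge k$. Let $p\ge1$ and put $\alpha=p-\sum_{i<0}c[i]A_{i,0}$. The sum \eqref{h} has a single term, so $h(c,A)=f_p^{\nu_0}(c^\downarrow)\,\alpha/p$. In particular $\alpha>0$. Since $c'[i-1]=c[i]-y_i$ for $i<0$, we have
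\[
n\pi=\alpha+\gamma,\qquad\text{where}\quad\gamma=c'[-1]+\sum_{i<0}c'[i-1]A_{i,0}\ge0.
\]
Thus $\pi>0$. By \eqref{update}, $A'_{-1,0}=p'/(n\pi)$ and $A'_{i-1,0}=A_{i,0}\,p'/(n\pi)$. For $p'\ge1$ we obtain
\[
h(c',A')=f_{p'}^{\nu_0}({c'}^\downarrow)\Big(1-\frac\gamma{n\pi}\Big)=f_{p'}^{\nu_0}({c'}^\downarrow)\,\frac{\alpha}{n\pi}.
\]
This also holds for $p'=0$, since all three expressions then equal $\1_{{c'}^\downarrow=0}$. On substituting in \eqref{new}, both $\alpha$ and $\pi$ cancel.
\end{proof}

\section{How much memory is needed}

\subsection{Upper bounds}

We will use twice the Cauchy--Binet expansion
\begin{equation}\label{CB}
\det(I-ZX)=\sum_{|P|=|P'|}(-1)^{|P|}\det Z_{P,P'}\,\det X_{P',P},
\end{equation}
where $P$ and $P'$ range over sets of rows and of columns of $Z$. Including the empty minor, an $(R-1)\times L$ matrix has $\sum_l\binom{R-1}{l}\binom Ll=\binom{L+R-1}{L}$ minors.

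\begin{proof}[Proof of the upper bound in Theorem \ref{rank}]
Fix $k$ and $w$, and hence the value $c$ of $C_k$. If $c[j]=0$ for all $j\ge0$, the rank is at most $1$ by Lemma \ref{cut}. Otherwise choose $j_0\ge0$ with $c[j_0]>0$, and let $\tilde B$ be $B$ without row $j_0$. By \eqref{flow}, row $j_0$ is a linear combination of $(c[i])_{i<0}$ and of the rows of $\tilde B$. Each minor of $B$ is therefore a linear combination of minors of $\tilde B$, with coefficients depending only on $c$.

By \eqref{CB}, the right-hand side of \eqref{factor} is then a sum of $\binom{L+R-1}{L}$ terms, each a function of $x^-$ times a function of $x^+$. In a non-zero column $b$ of $H_{k,w}$, the pair $(w,b)$ determines $x^+$. The entry $H_{k,w}(a,b)$ is the sum of \eqref{factor} over the pasts $x^-$ that agree with $a$ and with the first state of $w$. The bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hidden}]
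We record a connectivity pattern, as in transfer-matrix enumerations of spanning trees. Given $T$, form the multigraph on the labels present in $T$, with $e_{i,j}$ numbered edges from $i$ to $j$. Choose uniformly a spanning arborescence $\omega$ rooted at $0$. This is a choice of one edge $\omega_j$ ending at each vertex $j\ne0$, with no cycle. By the matrix-tree theorem there are $\det(I-M)\prod_{i:n_i>0}n_i$ such choices. By \eqref{full}, a pair $(x,\omega)$ thus has probability
\begin{equation}\label{weight}
\prod_i\frac{f^{\eta_*}_{n_i}(x_i)}{\max(n_i,1)}.
\end{equation}
For each $j\ge0$ such that row $j$ of $C_k$ is non-zero, follow $\omega$ backwards from $k+j$, and let $k+U_k(j)$ be the first label $<k$ that is met. There are at most $L$ such $j$, and $-R\le U_k(j)\le-1$.

Split $(x,\omega)$ into a lower part $(x^{<k},(\omega_j)_{j<k})$ and an upper part $(x^{\ge k},(\omega_j)_{j\ge k})$. Given $(C_k,U_k)=(c,u)$, the constraints on the two parts are separate. The upper part must have no cycle and must induce $u$. The lower part must have no cycle once each of its chosen edges starting at some $k+j\ge k$ is made to start at $k+u(j)$. The weight \eqref{weight} factorises as well. Hence the two parts are conditionally independent, and the law of the upper part, shifted by $-k$, depends only on $(c,u)$. Finally, $(\Y_l^+,U_l)_{l\le k}$ is a function of the lower part and of $u$, while $(\Y^+_{k+1},U_{k+1})$ is a function of the shifted upper part.
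\end{proof}

\subsection{Reduction to a random walk}\label{reduction}

We turn to lower bounds. The idea is that a bound on $\rk_m$ forces a polynomial identity for the determinant in \eqref{full}. This identity can then be tested on arrays that are not profiles of trees, chosen so that the determinant is governed by a random walk.

Fix a finite set $V$ of vectors in the support of $\eta_*$, one of which has sum at least $2$. Assume that the union of their supports has greatest common divisor $1$ and has elements of both signs. Only these vectors and the zero vector will be used. Accordingly, once $V$ is fixed, $\cS$ denotes this union and $-L,R$ its extreme elements.

Let $\beta$ be a vector in the real span of $V$ that is positive on $\cS$, and let $\theta>0$. Let $\mu$ be the probability on $\cS$ proportional to $\beta_s\theta^{-s}$, and \emph{assume that $\sum_ss\mu_s>0$}. The walk that jumps from $j$ to $j-s$ with probability $\mu_s$ drifts to $-\infty$. Let $g(i,j)$ be its expected number of visits to $j$ when started at $i$.

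A \emph{perturbation} is a finitely supported complex family $\varepsilon=(\varepsilon_{i,s})_{i\in\Z,s\in\cS}$ such that $(\beta_s\varepsilon_{i,s})_s$ lies in the complex span of $V$ for each $i$. Define a matrix $\Delta_\varepsilon$ and a number $\Phi(\varepsilon)$ by
\[
(\Delta_\varepsilon\psi)(j)=\sum_s\mu_s\,\varepsilon_{j-s,s}\big(\psi(j)-\psi(j-s)\big),\qquad\Phi(\varepsilon)=\det(I+\Delta_\varepsilon g).
\]

\begin{lemma}\label{transfer}
Let $\varepsilon^1,\dots,\varepsilon^D$ be perturbations supported on $\{i\le0\}$, and let $\tilde\varepsilon^1,\dots,\tilde\varepsilon^D$ be perturbations supported on $\{i>m+L+R\}$. If $\rk_m<D$, then
\[
\det\big[\Phi(\varepsilon^\alpha+\tilde\varepsilon^\gamma)\big]_{1\le\alpha,\gamma\le D}=0.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a large family of arrays.} Any interval of at least $L+R$ integers is strongly connected by steps in $\cS$. Indeed, every integer is a sum of elements of $\cS$, and the terms can be ordered so as to stay in the interval. While terms of both signs remain, one of the two signs can be used, and after that the path is monotone.

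Let $N$ be large, $J=\{R,\dots,N\}$, and pick $v^0\in V$ with $v^0_R\ge1$. For $a\in\mathbb C^{J\times V}$, define $x=x(a)$ by
\[
x_0=v^0,\qquad x_i=\sum_{v\in V}a_{i,v}\,v\quad(i\in J),\qquad x_i=0\quad\text{otherwise}.
\]
Then $\tau(a)=\det(n_j\1_{i=j}-x_{i,j})_{i,j\in J\cup\{0\}}$ is a polynomial in $a$. Let $\mathcal O$ be the open cone of those $a$ with positive real entries for which
\[
\Lambda_j(a):=\sum_{i\in J}x_{i,j}-\sum_va_{j,v}>0\qquad\text{for all }j\in J.
\]

We check that $\mathcal O$ is not empty. The map $\Lambda$ is linear. A path from $i$ to $j$ in $J$ gives some $a\ge0$ with $\Lambda(a)\ge\delta_j-\delta_i$, by using for each step $s$ a vector $v$ with $v_s\ge1$. A vector of sum at least $2$, placed at a label $l$ in the middle of $J$, gives $\Lambda\ge\delta_{l'}+\delta_{l''}-\delta_l$ for some $l',l''\in J$. Adding paths from $l'$ to $l$ and from $l''$ to $j$ gives $\Lambda\ge\delta_j$. Sum over $j$ and add a small positive constant to all entries to get a point of $\mathcal O$.

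If $a\in\mathcal O$ has integer entries, each $x_i$ is a sum of $n_i$ vectors of $V\cup\{0\}$. As $\xi(0)>0$, formula \eqref{full} reads
\begin{equation}\label{tau}
\Pi_0(e=x(a))=\tau(a)\prod_{i\in J\cup\{0\}}n_i^{-1}\prod_{i\in\Z}f^{\eta_*}_{n_i}(x_i),
\end{equation}
where all factors other than $\tau(a)$ are positive.

\smallskip
\emph{Step 2: a polynomial identity.} Put $o=\lfloor N/2\rfloor$ and $k=o+R+2$. Let $J_1$ be the set of labels $o+i$ such that row $i$ of some $\varepsilon^\alpha$ is non-zero. Define $J_2$ in the same way from the $\tilde\varepsilon^\gamma$. For large $N$, both sets are far from the ends of $J$. Consider integer vectors $a,u^1,\dots,u^D,\tilde u^1,\dots,\tilde u^D$, with $u^\alpha$ supported on $J_1\times V$ and $\tilde u^\gamma$ on $J_2\times V$, such that all sums $a+u^\alpha+\tilde u^\gamma$ lie in $\mathcal O$. Let $x^{\alpha\gamma}$ be the corresponding arrays.

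The vector $u^\alpha$ only affects edges with both labels at most $k-2$. The vector $\tilde u^\gamma$ only affects edges with both labels at least $k+m-1$. So $\Y_l^+(x^{\alpha\gamma})$ depends only on $\alpha$ for $l<k$, on neither index for $k\le l<k+m$, and only on $\gamma$ for $l\ge k+m$. The matrix $[\Pi_0(\Y^+=\Y^+(x^{\alpha\gamma}))]$ therefore has rank less than $D$.

All the $x^{\alpha\gamma}$ have the same past $x^-$ at level $R$, and all their upward edges across that level end at $R$. The process $\Y^+$ carries the same information as the pair $((\Y_l^+)_{l\le R},e^{\ge R})$. By point 3 of Lemma \ref{cut},
\[
\Pi_0(e=x^{\alpha\gamma})=\frac{\Pi_0(e^{<R}=x^-)}{\Pi_0\big(\Y_l^+=\Y_l^+(x^-)\text{ for all }l\le R\big)}\ \Pi_0\big(\Y^+=\Y^+(x^{\alpha\gamma})\big),
\]
where the fraction is read as $0$ if its numerator vanishes. Thus $[\Pi_0(e=x^{\alpha\gamma})]$ is singular. In \eqref{tau}, each factor other than $\tau$ depends on at most one of $\alpha$ and $\gamma$. It follows that
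\begin{equation}\label{poly}
\det\big[\tau(a+u^\alpha+\tilde u^\gamma)\big]_{\alpha,\gamma}=0.
\end{equation}
The tuples considered are the integer points of a non-empty open cone, which contains arbitrarily large boxes. Hence the polynomial identity \eqref{poly} holds for all complex vectors with the prescribed supports.

\smallskip
\emph{Step 3: the limit $N\to\infty$.} Choose $a$ so that $x_i=\theta^i\beta$ for $i\in J$. Choose $u^\alpha$ so that it adds $\theta^i\beta_s\varepsilon^\alpha_{i-o,s}$ to $x_{i,i+s}$, and choose $\tilde u^\gamma$ likewise. For $x=x(a)$, the matrix $Q(j,i)=x_{i,j}/n_j$ defines a Markov chain on $J\cup\{0\}$, which is killed with probability $1/n_0$ at each visit to $0$. It can reach $R$ from any point of $J$, and $0$ from $R$. So $G_N=(I-Q)^{-1}$ exists and $\tau(a)\neq0$. For $2R\le j\le N-L$ we have $Q(j,j-s)=\mu_s$. Dividing each row of $(n_j\1_{i=j}-x_{i,j})_{j,i}$ by the unperturbed $n_j$ gives
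\[
\tau(a+u^\alpha+\tilde u^\gamma)=\tau(a)\det(I+\Delta\,G_N),
\]
where $\Delta$ is $\Delta_{\varepsilon^\alpha+\tilde\varepsilon^\gamma}$ shifted by $o$. The last determinant has bounded size. By \eqref{poly}, it remains to show that $G_N(o+i,o+j)\to g(i,j)$ for fixed $i,j$.

From any state below $2R$, the chain is killed within a bounded number of steps with probability bounded below, uniformly in $N$. This is because it can reach $R$ inside a fixed interval, on which $Q$ does not depend on $N$. The expected number of visits to states below $2R$ is thus bounded. In $[2R,N-L]$ the chain moves like the walk, whose supremum is almost surely finite. Consequently, with probability tending to $1$, the chain started at $o+i$ goes below $2R$ before exceeding $N-L$, and never exceeds $N/3$ afterwards. The same is true of the walk, and the two can be coupled until they leave $[2R,N-L]$. Hence the probability of hitting $o+j$ from $o+i$, and the probability of returning to $o+j$, converge to their values for the walk. Since the walk is transient, the Green functions converge.
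\end{proof}

We also need the classical expression of $g$ in terms of $\varphi(z)=\sum_s\mu_sz^{-s}$.

\begin{lemma}\label{green}
Counted with multiplicity, the equation $\varphi(z)=1$ has $R$ roots $\rho$ with $0<|\rho|\le1$ and $L$ roots $\sigma$ with $|\sigma|>1$. The only root of modulus $1$ is $1$. If all roots are simple, there are non-zero constants $\kappa_\rho,\kappa_\sigma$ such that
\[
g(i,j)=\sum_\rho\kappa_\rho\,\rho^{\,i-j}\quad(i\ge j),\qquad g(i,j)=\sum_\sigma\kappa_\sigma\,\sigma^{i-j}\quad(i\le j).
\]
\end{lemma}

\begin{proof}
The polynomial $z^R(1-\varphi(z))$ has degree $L+R$ and does not vanish at $0$. As $\varphi'(1)<0$, we have $|\varphi|<1$ on the circle $|z|=t$ for all $t>1$ close to $1$. Rouch\'e's theorem gives the count. A root of modulus $1$ satisfies $z^s=1$ for all $s\in\cS$, so it equals $1$. On $|z|=t$ we have $\sum_jg(0,j)z^j=1/(1-\varphi(z))$. Thus $g(i,j)$ is the normalised contour integral of $z^{i-j-1}/(1-\varphi(z))$ over this circle. Take residues inside the circle if $i\ge j$, and outside if $i\le j$. There is no contribution from $0$ or $\infty$, because $R,L\ge1$.
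\end{proof}

\subsection{Failure of the Markov property (Theorem \ref{class})}

\begin{proof}[Proof of Theorem \ref{class}]
If $L=0$ or $R=0$, the memory matrix is empty and $\Y^+$ is Markov by Theorem \ref{kernel}. The case $R=1$ is Corollary \ref{skip}. So 3 implies 1, which implies 2.

Suppose now that $R\ge2$, $L\ge1$ and $\rk_m=1$ for some $m$. By \eqref{H}, we can choose $V$ as in Section \ref{reduction} so that the new value of $R$ is still at least $2$. Take $\beta=\sum_{v\in V}v$. For small $\theta$, the law $\mu$ has positive mean.

We have $\varphi(z)=P(\theta z)/P(\theta)$, where $P(z)=\sum_s\beta_sz^{-s}$. For a root of unity $\zeta\ne1$, the Laurent polynomial $P(z)-P(\zeta z)$ is non-zero because $\gcd\cS=1$, so it has finitely many zeros. The same holds for $P'$. Choose a small $\theta$ such that $P(\theta)$ avoids the countably many values taken by $P$ at all these zeros. Then the roots of $\varphi=1$ are simple, and no ratio of two distinct roots is a root of unity.

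Let $\ell>m+L+R$. Consider the perturbations $\varepsilon_{i,s}=\1_{i=0}$ and $\tilde\varepsilon_{i,s}=\1_{i=\ell}$. Lemma \ref{transfer}, applied to $(0,t\varepsilon)$ and $(0,\tilde t\tilde\varepsilon)$, gives $\Phi(t\varepsilon+\tilde t\tilde\varepsilon)=\Phi(t\varepsilon)\Phi(\tilde t\tilde\varepsilon)$ for all $t,\tilde t$. Taking the coefficient of $t\tilde t$ in the logarithm, we get $\operatorname{tr}(\Delta_\varepsilon g\Delta_{\tilde\varepsilon}g)=0$. By Lemma \ref{green} and the equations $\varphi(\rho)=\varphi(\sigma)=1$, this reads
\begin{align}
0&=\sum_{s,s'}\mu_s\mu_{s'}\big[g(s,\ell+s')-g(0,\ell+s')\big]\big[g(\ell+s',s)-g(\ell,s)\big]\notag\\
&=\sum_{\rho,\sigma}\kappa_\rho\kappa_\sigma\Big(\frac\rho\sigma\Big)^{\ell}\sum_s\mu_s(\sigma^s-1)\rho^{-s}\sum_{s'}\mu_{s'}(\rho^{s'}-1)\sigma^{-s'}\notag\\
&=\sum_{\rho,\sigma}\kappa_\rho\kappa_\sigma\big(\varphi(\rho/\sigma)-1\big)\big(\varphi(\sigma/\rho)-1\big)\Big(\frac\rho\sigma\Big)^{\ell}.\label{trace}
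\end{align}

We exhibit a term that cannot cancel. Modulo torsion, the multiplicative group generated by the roots is free abelian of finite rank, so it has a total order compatible with multiplication. Distinct roots have distinct classes. Among the roots of least modulus, let $\rho_0$ be the largest for this order. Among those of greatest modulus, let $\sigma_0$ be the smallest. If $\rho/\sigma=\rho_0/\sigma_0$, then $|\rho|=|\rho_0|$ and $|\sigma|=|\sigma_0|$, and the order forces $(\rho,\sigma)=(\rho_0,\sigma_0)$.

Since $R\ge2$ and $L\ge1$, we have $|\rho_0|<1<|\sigma_0|$. Hence $|\rho_0/\sigma_0|<|\rho_0|$ and $|\sigma_0/\rho_0|>|\sigma_0|$, so neither ratio is a root of $\varphi=1$. The coefficient of $(\rho_0/\sigma_0)^\ell$ in \eqref{trace} is therefore non-zero. As geometric sequences with distinct ratios are linearly independent, \eqref{trace} cannot hold for all large $\ell$. Thus 2 implies 3. The last assertion of the theorem follows by exchanging $L$ and $R$.
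\end{proof}

\subsection{The exact rank (Theorem \ref{rank})}

Assume the hypotheses of the equality case of Theorem \ref{rank}, and choose $V$ spanning $\mathbb R^{\cS}$. Taking $\beta=\mu$ and $\theta=1$, we may use any law $\mu$ with support $\cS$ and positive mean. Moreover, every finitely supported family is a perturbation.

\begin{lemma}\label{generic}
The law $\mu$ can be chosen so that the roots of $\varphi=1$ are simple and the $LR$ ratios $\rho/\sigma$ are distinct.
\end{lemma}

\begin{proof}
Start from $\varphi_0(z)=(1-b)z^{-R}+bz^L$. As $b\downarrow0$, the $R$ small roots $\rho$ of $\varphi_0=1$ tend to the $R$-th roots of unity. The $L$ large roots $\sigma$, multiplied by $b^{1/L}$, tend to the $L$-th roots of unity. In particular the roots are simple for small $b$, and $\rho\varphi_0'(\rho)\to-R$ while $\sigma\varphi_0'(\sigma)\to L$. The roots extend analytically, for $t$ near $0$, to roots of $\varphi_t=1$, where
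\[
\varphi_t(z)=\varphi_0(z)+\sum_{s\in\cS\setminus\{R\}}t_s(z^{-s}-z^{-R}).
\]
We claim that, for small $b$ and $(\rho,\sigma)\ne(\rho',\sigma')$, the function $t\mapsto\rho'/\rho-\sigma'/\sigma$ is not identically zero.

Suppose that it vanishes at $t=0$. The common ratio is then close to some $\zeta$ with $\zeta^L=\zeta^R=1$. As $\varphi_0(\zeta z)=\varphi_0(z)$, we must have $\rho'=\zeta\rho$ and $\sigma'=\zeta\sigma$, with $\zeta\ne1$. Pick $s\in\cS$ with $\zeta^s\ne1$. By implicit differentiation, the logarithmic derivatives of $\rho'/\rho$ and $\sigma'/\sigma$ with respect to $t_s$ at $t=0$ are the values of
\[
\frac{(1-\zeta^{-s})\,z^{-s}}{z\varphi_0'(z)}
\]
at $z=\rho$ and $z=\sigma$. As $b\downarrow0$, the modulus of the first has a finite positive limit, while that of the second tends to $0$ or $\infty$. This proves the claim.

Fix a small $b$. Then choose $t$ with small positive entries at which none of these finitely many analytic functions vanishes. The coefficients of $\varphi_t$ define a law with support $\cS$ and positive mean. Its $L$ large roots are still outside the unit disc, so they are the roots $\sigma$ of Lemma \ref{green}.
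\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{rank}]
We may assume $R\ge2$. Take $\mu$ as in Lemma \ref{generic}. Let $K_1\subset(-\infty,0]$ and $K_2\subset(m+L+2R,\infty)$ each consist of $L(R-1)$ consecutive integers. Given complex numbers $(t_j)_{j\in K_1\cup K_2}$, define perturbations $\varepsilon$ and $\tilde\varepsilon$ by
\[
\varepsilon_{j-R,R}=t_j/\mu_R\quad(j\in K_1),\qquad\tilde\varepsilon_{j-R,R}=t_j/\mu_R\quad(j\in K_2),
\]
all other entries being zero. Then $\Phi(\varepsilon+\tilde\varepsilon)=\det(I+\operatorname{diag}(t)\Gamma)$, where $\Gamma(i,j)=g(i,j)-g(i-R,j)$ for $i,j\in K_1\cup K_2$.

By Lemma \ref{green}, the off-diagonal blocks factor as $\Gamma_{12}=E_1F_2$ and $\Gamma_{21}=E_2F_1$. Here, for $i\in K_1$ and $j\in K_2$,
\begin{align*}
E_1(i,\sigma)&=\kappa_\sigma(1-\sigma^{-R})\sigma^i,&F_2(\sigma,j)&=\sigma^{-j},\\
E_2(j,\rho)&=\kappa_\rho(1-\rho^{-R})\rho^j,&F_1(\rho,i)&=\rho^{-i}.
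\end{align*}
The root $\rho=1$ contributes nothing, so $\rho$ ranges over the $R-1$ roots with $|\rho|<1$. Let $T_1,T_2$ be the two diagonal blocks of $\operatorname{diag}(t)$. For small $t$, taking a Schur complement gives
\begin{equation}\label{ZX}
\Phi(\varepsilon+\tilde\varepsilon)=\Phi(\varepsilon)\,\Phi(\tilde\varepsilon)\det(I-ZX),
\end{equation}
where $\Phi(\varepsilon)\Phi(\tilde\varepsilon)\ne0$ and
\[
X=F_1(I+T_1\Gamma_{11})^{-1}T_1E_1,\qquad Z=F_2(I+T_2\Gamma_{22})^{-1}T_2E_2.
\]

The $(R-1)\times L$ matrix $X$ is an analytic function of $(t_i)_{i\in K_1}$, and
\[
X(\rho,\sigma)=\kappa_\sigma(1-\sigma^{-R})\sum_{i\in K_1}t_i\,(\sigma/\rho)^i+O(|t|^2).
\]
The ratios $\sigma/\rho$ are distinct, so the linear part is invertible by the Vandermonde determinant. Hence $X$ takes every value in a neighbourhood of $0$. The same holds for $Z$ as a function of $(t_j)_{j\in K_2}$.

Let $D=\binom{L+R-1}{L}$. The $D$ minors of an $(R-1)\times L$ matrix have no monomial in common, so they are linearly independent on every non-empty open set. We can therefore choose small $\varepsilon^1,\dots,\varepsilon^D$ such that the $D\times D$ table of minors of the corresponding matrices $X$ is invertible. Choose $\tilde\varepsilon^1,\dots,\tilde\varepsilon^D$ in the same way for $Z$. By \eqref{CB} and \eqref{ZX}, the matrix $[\Phi(\varepsilon^\alpha+\tilde\varepsilon^\gamma)]$ is a product of invertible matrices. Lemma \ref{transfer} now gives $\rk_m\ge D$.
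\end{proof}

\end{document}
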